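\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Root}{\textsc{root}}

\title{Graph Roots with Large Girth or Large Odd Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A graph $H$ is an $r$-th root of $G$ if the edges of $G$ are the pairs of vertices at distance at most $r$ in $H$. A root of girth at least $2r+3$ can be found in polynomial time, while for $r\ge3$ NP-completeness was known only for girth bounds up to $r+1$ or $r+2$, depending on the parity of $r$. We prove the following.
\begin{itemize}
\item For all $r\ge3$ and $g\le 2r-1$, it is NP-complete to decide whether a graph has an $r$-th root of girth at least $g$. For $g=2r$ the problem is at least as hard as graph isomorphism.
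\item For $r\ge8$ with $r\equiv2\pmod 3$, the problem is polynomial exactly when $g\ge2r+3$, unless isomorphism of finite projective planes can be tested in polynomial time.
\item A square root with no cycle of length $3$ or $5$ can be found in polynomial time. This answers a question of Farzad, Lau, Le and Tuy, and gives a complete dichotomy for square roots in terms of odd girth.
\end{itemize}
For $r\ge3$, only three values of $g$ remain that are not known to be polynomial or NP-complete.
\end{abstract}

\section{Introduction}

The \emph{$r$-th power} $H^r$ of a graph $H$ joins two distinct vertices whenever their distance in $H$ is at most $r$, and $H$ is then an \emph{$r$-th root} of $H^r$. Motwani and Sudan \cite{MS} showed that deciding whether a graph has a square root is NP-complete. The problem becomes easier if the root must look locally like a tree. For fixed $r\ge2$ and $g\ge3$, consider the following problem.

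\medskip
\noindent$\Root(r,g)$\\[1ex]
\begin{tabular}{ll}
\emph{Instance:}& A graph $G$.\\
\emph{Question:}& Is $G=H^r$ for some graph $H$ of girth at least $g$?
\end{tabular}
\medskip

Farzad, Lau, Le and Tuy \cite{FLLT} proved that $\Root(2,6)$ is polynomial and that $\Root(2,4)$ is NP-complete. They proposed two extensions. The first is that square roots with no $C_3$ and no $C_5$ can be found in polynomial time, as Lau \cite{Lau} had shown for bipartite square roots. The second is the conjecture that $\Root(r,3r-1)$ is polynomial.

Adamaszek and Adamaszek \cite{AA} proved that $\Root(r,g)$ is polynomial for $g\ge2r+3$, which confirms the conjecture for $r\ge4$. They also proved NP-completeness for $g\le r+1$ when $r$ is odd and for $g\le r+2$ when $r$ is even. A preprint of Farzad and Karimi \cite{FK}, which we do not use, gives an NP-hardness reduction for $\Root(2,5)$ and conjectures NP-completeness at girth $2r+1$ for every $r$. To our knowledge the bounds of \cite{AA}, which differ by a factor of about two, have remained the best for $r\ge3$.

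We improve both the algorithmic and the hardness result of \cite{FLLT}. Section~\ref{sec:odd} gives a polynomial algorithm for $\{C_3,C_5\}$-free square roots. Section~\ref{sec:hard} contains our main result: for every $r\ge3$, $\Root(r,g)$ is NP-complete for all $g\le2r-1$, and graph isomorphism reduces to $\Root(r,2r)$. So the girth at which NP-hardness ends is $2r+O(1)$, unless P${}={}$NP. Section~\ref{sec:planes} shows that, for infinitely many $r$, any improvement of the bound $2r+3$ would give a polynomial isomorphism test for projective planes. These results stop short of a full dichotomy between P and NP-complete for $r\ge3$. In particular, we do not settle the conjecture of Farzad and Karimi.

\medskip\noindent
\textbf{Definitions and notation:}
Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and $d_G$ for distance in $G$. The \emph{girth} is the length of a shortest cycle and the \emph{odd girth} is the length of a shortest odd cycle; each is infinite if there is no such cycle. Thus $\{C_3,C_5\}$-free means odd girth at least seven. A \emph{homomorphism} is a map of vertices that sends edges to edges. If $H'$ has a homomorphism to $H$, then the odd girth of $H'$ is at least that of $H$. Roots can be computed component by component, so input graphs may be assumed connected.

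\section{Squares of graphs with odd girth at least seven}\label{sec:odd}

We follow the scheme of \cite{Lau,FLLT}: guess an edge $xy$ of the root, find candidates for the neighborhood of $x$, and reconstruct the root from that neighborhood. The last step is known.

\begin{lemma}[{\cite[Section 3.1]{FLLT}}]\label{lem:prop}
If $H$ is a $\{C_3,C_5\}$-free square root of a connected graph $G$, then
\begin{equation}\label{eq:prop}
N_H(v)=N_G(v)\cap\bigl(N_G[u]\setminus N_H(u)\bigr)\qquad\text{for every edge $uv$ of $H$.}
\end{equation}
Hence at most one such root has a prescribed neighborhood at a given vertex.
\end{lemma}

This root, if it exists, is found in time $O(n^3)$ by applying \eqref{eq:prop} along a search and checking the outcome. When $4$-cycles are allowed, however, exponentially many neighborhoods of $x$ may extend to roots. We show that a short list of them suffices.

Fix an edge $xy$ of an $n$-vertex connected graph $G$, and put
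\[
C=N_G(x)\cap N_G(y),\qquad W_x=N_G(x)\setminus N_G[y],\qquad W_y=N_G(y)\setminus N_G[x].
\]
Let $R$ be the set of vertices outside $N_G[x]\cup N_G[y]$. A \emph{split} is an ordered partition $(X,Y)$ of $C$ into two possibly empty cliques of $G$. The \emph{blocks} are the components of the complement of $G[C]$, so vertices in different blocks are adjacent in $G$. If a split exists, then each block can be split in exactly two ways, independently of the other blocks.

\begin{lemma}\label{lem:split}
Let $H$ be a $\{C_3,C_5\}$-free square root of $G$ containing $xy$. Then $X=N_H(x)\setminus\{y\}$ and $Y=N_H(y)\setminus\{x\}$ form a split, called the \emph{split of $H$}. Moreover,
\begin{itemize}
\item[(i)] every $u\in X$ satisfies $N_H(u)=\{x\}\cup\bigl(N_G(u)\cap(Y\cup W_x)\bigr)$;
\item[(ii)] every $w\in W_x$ has an $H$-neighbor in $X$.
\end{itemize}
The same holds with $x,X$ and $y,Y$ exchanged.
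\end{lemma}

\begin{proof}
Clearly $X$ and $Y$ are cliques of $G$ contained in $C$. Applying \eqref{eq:prop} to $xy$ gives $Y=C\setminus X$, and applying it to $xu$ gives (i). A vertex of $W_x$ is at distance two from $x$ in $H$ and is not adjacent to $y$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:list}
From $G$ and $xy$ one can compute, in time $O(n^4)$, a list of $O(n^2)$ splits with the following property. For every $\{C_3,C_5\}$-free square root $H$ containing $xy$, the list contains the split of a square root $H'$ that contains $xy$ and has a homomorphism to $H$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be the split of $H$. In each of two cases we describe candidates that depend only on $G$ and $xy$. The list consists of all candidates that are splits.

\emph{Case 1: for some $w\in W_x$, all $H$-neighbors of $w$ in $X$ lie in one block $Q$; or the same holds for $W_y$ and $Y$.} Consider the first alternative. By Lemma~\ref{lem:split}, $w$ has an $H$-neighbor in $Q\cap X$, and this neighbor is $H$-adjacent to all of $Y\setminus Q$. So, in $G$, the vertex $w$ is adjacent to all of $Y\setminus Q$, and by (i) to none of $X\setminus Q$. Thus $(X,Y)$ is determined by $w$, $Q$ and the split of $Q$. We list all $O(n^2)$ candidates that arise in this way from either alternative, and take $H'=H$.

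\emph{Case 2: otherwise.} Every $w\in W_x$ has $H$-neighbors in $X$ in two different blocks, so it is $G$-adjacent to all of $Y$. Likewise every vertex of $W_y$ is $G$-adjacent to all of $X$. Let $Z$ be the union of the blocks that are completely joined to $W_x\cup W_y$ in $G$. Any other block contains a vertex with a non-neighbor in $W_x$, which must lie in $X$, or a vertex with a non-neighbor in $W_y$, which must lie in $Y$. So the split of $C\setminus Z$ is determined by $G$. We extend it to $Z$ in the following ways.
\begin{itemize}
\item[(a)] Put all of $Z$ on one side.
\item[(b)] If the vertices of $Z$ have exactly two different $G$-neighborhoods in $R$, separate them accordingly, in both orders.
\item[(c)] If $Z$ has at most two blocks, take all splits of $Z$.
\item[(d)] If $Z$ has at least three blocks, take one split $(X',Y')$ in which every vertex of $Z$ has a $G$-neighbor in $Z$ on the opposite side.
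\end{itemize}
A split as in (d) exists. If two blocks of $Z$ have more than one vertex, any split will do. Otherwise two blocks are single vertices, and we put them on opposite sides.

By (i), all vertices of $Z\cap X$ have the same $H$-neighborhood outside $Z$, namely $A=\{x\}\cup W_x\cup(Y\setminus Z)$. Similarly, those of $Z\cap Y$ have $A'=\{y\}\cup W_y\cup(X\setminus Z)$. No vertex of $C\cup\{x,y\}$ has an $H$-neighbor in $R$. So the $G$-neighbors in $R$ of a vertex of $Z\cap X$ are exactly the $H$-neighbors of $W_x$ in $R$, and symmetrically for $Z\cap Y$. Also, $Z$ is completely joined in $G$ to every vertex outside $Z\cup R$.

Suppose that $(X,Y)$ is not listed under (a)--(c). Then $Z$ meets both $X$ and $Y$, it has at least three blocks, and all its vertices have the same $G$-neighborhood outside $Z$. Choose $u\in Z\cap X$ and $v\in Z\cap Y$ in different blocks. By (i), $uv\in E_H$. Let $(X',Y')$ be the split from (d). Construct $H'$ from $H-Z$ by joining each vertex of $Z\cap X'$ to $A$, joining each vertex of $Z\cap Y'$ to $A'$, and adding all edges of $G$ between $Z\cap X'$ and $Z\cap Y'$. Sending $Z\cap X'$ to $u$ and $Z\cap Y'$ to $v$, and fixing the other vertices, is a homomorphism from $H'$ to $H$. We check that $(H')^2=G$.

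In both $H$ and $H'$, the neighborhoods outside $Z$ of the vertices of $Z$ are exactly $A$ and $A'$. So the two squares agree on pairs outside $Z$.

Let $z\in Z\cap X'$. By (d), $z$ has an $H'$-neighbor in $Z\cap Y'$. So a vertex outside $Z$ is within distance two of $z$ in $H'$ if and only if it lies in $A\cup A'$ or has an $H$-neighbor in $A$. The same condition describes $N_G(u)\setminus Z$, which equals $N_G(z)\setminus Z$. The case $z\in Z\cap Y'$ is symmetric.

Finally, two vertices of $Z$ on the same side are adjacent in $G$, and have the common neighbor $x$ or $y$ in $H'$. Two vertices on opposite sides have no common neighbor in $H'$, since $uv$ lies in no triangle of $H$. They are adjacent in $H'$ exactly when they are adjacent in $G$. So $H'$ is a square root of $G$, and its split is $(X',Y')$.
\end{proof}

\begin{theorem}\label{thm:odd}
Let $G$ be a connected graph with $n\ge2$ vertices and minimum degree $\delta$. In time $O(\delta n^5)$ one can decide whether $G$ has a $\{C_3,C_5\}$-free square root and, if so, find one of maximum odd girth.
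\end{theorem}

\begin{proof}
Fix a vertex $x$ of degree $\delta$. For every $y\in N_G(x)$ and every split $(X,Y)$ on the list for $xy$, apply Lemma~\ref{lem:prop} to the neighborhood $X\cup\{y\}$ of $x$. Return a root of largest odd girth among those found. This is correct by Lemma~\ref{lem:list}, since the odd girth of $H'$ is at least that of $H$.
\end{proof}

\begin{corollary}
Let $g\ge3$ be odd. Recognizing squares of graphs with odd girth at least $g$ is polynomial for $g\ge7$ and NP-complete for $g\le5$.
\end{corollary}

\begin{proof}
The first part is Theorem~\ref{thm:odd}. The reduction in \cite[Section 4]{FLLT} produces graphs that have either a square root of girth four or no square root at all. This gives the second part.
\end{proof}

\section{Powers of graphs with girth at least $g\le 2r$}\label{sec:hard}

From now on $r\ge3$. In this section we prove that $\Root(r,2r-1)$ is NP-complete, together with the smaller girth bounds, and that $\Root(r,2r)$ is as hard as graph isomorphism (Theorem~\ref{thm:main}).

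\subsection{Roots with specified distances}

Let $G$ be a connected graph with two distinguished vertices $a$ and $b$. A pair of functions $\lambda,\mu:V_G\to\{0,\dots,r+1\}$ with $\lambda(b)=\mu(a)$ is a pair of \emph{coordinates} if
\begin{itemize}
\item $\lambda$ vanishes only at $a$ and takes each of the values $0,\dots,r$;
\item $N_G[a]=\{v:\lambda(v)\le r\}$;
\item the same holds for $\mu$ and $b$.
\end{itemize}
A root $H$ of $G$ \emph{respects} the coordinates if $d_H(a,v)=\lambda(v)$ whenever $\lambda(v)\le r$, and $d_H(b,v)=\mu(v)$ whenever $\mu(v)\le r$.

Coordinates can be enforced by the tails of Motwani and Sudan \cite{MS}. The next lemma is essentially \cite[Lemma 2.1]{AA}, applied twice.

\begin{lemma}\label{lem:tail}
Given $G$ with coordinates, one can construct in polynomial time a graph $G^+$ such that, for every $g$, $G^+$ has an $r$-th root of girth $g$ if and only if $G$ has an $r$-th root of girth $g$ that respects the coordinates.
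\end{lemma}

\begin{proof}
Add two cliques $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$. Join $a_i$ to $v\in V_G$ if $\lambda(v)+i\le r$, join $b_i$ to $v$ if $\mu(v)+i\le r$, and join $a_i$ to $b_j$ if $i+\lambda(b)+j\le r$. A root of $G$ that respects the coordinates becomes a root of $G^+$ when the paths $aa_1\dots a_r$ and $bb_1\dots b_r$ are attached.

Conversely, let $H^r=G^+$ and put $a_0=a$. We have
\[
\{a_0,\dots,a_r\}=N_{G^+}[a_r]\subsetneq N_{G^+}[a_{r-1}]\subsetneq\dots\subsetneq N_{G^+}[a_0].
\]
So the ball of radius $r$ around $a_r$ in the connected graph $H$ has $r+1$ vertices and is not the whole graph. It therefore has one vertex at each distance $0,\dots,r$ from $a_r$. These vertices form a path, and only the last one has further neighbors. Closed neighborhoods in $G^+$ grow along this path, so it is $a_r\dots a_0$. Hence $v\in V_G$ lies in $N_{G^+}[a_i]$ exactly when $d_H(a,v)\le r-i$. The same applies to $b$. Deleting the two pendant paths leaves the required root of $G$.
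\end{proof}

\subsection{The construction}

Let $\Gamma$ be a $\Delta$-regular graph with $\Delta\ge3$, having $n$ vertices and $m$ edges. A \emph{dart at $v$} is a pair $(v,e)$, where $e$ is an edge containing the vertex $v$. Two darts \emph{meet} if they have the same vertex or the same edge. For $U\subseteq V_\Gamma$, let $I(\Gamma,U)$ be the bipartite graph with sides $U$ and $E_\Gamma$ in which $u$ is adjacent to $e$ if $u\in e$. Isomorphisms of bipartite graphs are required to preserve the sides.

Let $B$ be a bipartite graph with sides $X_1$ and $X_r$, where $|X_1|=k$, $1\le k\le n$, and $|X_r|=m$. The graph $G=G(\Gamma,B)$ has the following vertices.
\begin{itemize}
\item[\textbf{(I)}] The sets $X_1$ and $X_r$ and, for $2\le s\le r-1$, a set $X_s$ with one vertex $\alpha_s$ for each dart $\alpha$. For $1\le s\le r$, the vertices of $X_s$ have $(\lambda,\mu)=(s,r+1-s)$.
\item[\textbf{(II)}] For $1\le s\le r-1$, a set $P_s$ of $n-k$ vertices with $(\lambda,\mu)=(s,r-s)$.
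\item[\textbf{(III)}] Two vertices $a,b$ with $\lambda(a)=\mu(b)=0$. We put $\lambda(b)=\mu(a)=r$ if $k<n$, and $\lambda(b)=\mu(a)=r+1$ if $k=n$.
\end{itemize}
All pairs of vertices are adjacent in $G$, except the following.
\begin{itemize}
\item[\textbf{(I)}] $u\in X_1$ and $c\in X_r$, if they are not adjacent in $B$.
\item[\textbf{(II)}] $\alpha_s$ and $\beta_{r+1-s}$, for $2\le s\le r-1$, if the darts $\alpha$ and $\beta$ do not meet.
\item[\textbf{(III)}] $a$ and $b$, if $k=n$.
\end{itemize}
Then $G$ is connected and $\lambda,\mu$ are coordinates.

The non-edges of type (II) force a root to contain a subdivision of $\Gamma$. Those of type (I) describe the incidences at $k$ vertices of $\Gamma$, without saying which vertices these are. In the root, each of the other $n-k$ vertices has a shortcut to $b$. The shortcut brings it within distance $r$ of all of $X_r$, but does not affect the pairs of type (II).

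\begin{lemma}\label{lem:complete}
If $B\cong I(\Gamma,U)$ for some $U\subseteq V_\Gamma$, then $G$ has an $r$-th root of girth at least $2r-1$ that respects the coordinates. If $k=n$, the girth is at least $2r$.
\end{lemma}

\begin{proof}
Identify $X_1$ with $U$, $X_r$ with $E_\Gamma$, and $P_1$ with $V_\Gamma\setminus U$. To construct $H$, join $a$ to all of $V_\Gamma$ and $b$ to all of $E_\Gamma$. For every dart $\alpha=(v,e)$ add the path $v\,\alpha_2\dots\alpha_{r-1}\,e$. For every $v\in P_1$ add a path from $v$ to $b$ through $P_2,\dots,P_{r-1}$, so that these paths share only $b$. We call the paths of both kinds \emph{threads}. Each has length $r-1$.

The function $\lambda$ changes by at most one along each edge, and every vertex other than $a$ has a neighbor with smaller $\lambda$. So $\lambda$ is the distance from $a$. Likewise $\mu$ is the distance from $b$.

Removing the threads leaves two stars, centered at $a$ and $b$. So a cycle uses a positive even number of threads. If it uses four or more, its length is at least $4(r-1)\ge2r$. Suppose it uses two. If they start at different vertices of $\Gamma$, the cycle has two further edges at $a$. If they start at the same vertex, the cycle has two further edges at $b$, or one if one of the threads ends at $b$. This proves the girth bounds.

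It remains to show $H^r=G$. For all $v,w$ we have
\[
d_H(v,w)\le\min\{\lambda(v)+\lambda(w),\ \mu(v)+\mu(w)\},
\]
and $\lambda+\mu\le r+1$ everywhere. So, apart from the pair $a,b$ when $k=n$, distance greater than $r$ can occur only between $X_s$ and $X_{r+1-s}$.

Let $u\in X_1$ and $e\in X_r$. If $u\in e$, a thread joins them. Otherwise a path from $u$ to $e$ begins with the edge $ua$ or with a thread to some $e'\ne e$. In both cases its length is at least $r+1$.

Now consider $\alpha_s$ and $\beta_{r+1-s}$, where $\alpha=(v,e)$, $\beta=(v',e')$ and $2\le s\le r-1$. If the darts meet, the distance is at most $(s-1)+(r-s)=r-1$. Otherwise a path between the two vertices leaves the first thread at $v$ or $e$, and enters the second at $v'$ or $e'$. We have $d_H(v,v')=d_H(e,e')=2$, and $d_H(v,e'),d_H(e,v')\ge r-1$. So the four possibilities give lengths at least
\[
r+1,\qquad r+1,\qquad 2(s-1)+r-1,\qquad 2(r-s)+r-1,
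\]
all of which exceed $r$.
\end{proof}

\subsection{Recovering the set $U$ from a root}

\begin{lemma}\label{lem:darts}
Let $D$ and $D'$ be sets of darts with $|D|=|D'|\ge\Delta$, such that every dart of $D$ meets every dart of $D'$. Then $D=D'$ is the set of all darts at one vertex.
\end{lemma}

\begin{proof}
A dart that is not at $v$ meets at most one dart at $v$. Suppose $D$ contains darts at two different vertices $v$ and $w$. A dart meeting both is at $v$ or at $w$, because an edge has only two ends, and there is at most one such dart at each. This gives $|D'|\le2$, a contradiction. So $D$ consists of all darts at one vertex $v$. Each dart of $D'$ meets at least three darts at $v$, and so is at $v$.
\end{proof}

Put $h=\lfloor r/2\rfloor+1$. Note that $2\le h\le r-1$, that $r\le2h-1$, and that $2h+1\le2r-1$.

\begin{lemma}\label{lem:sound}
If $G$ has an $r$-th root $H$ of girth at least $2h+1$ that respects the coordinates, then $B\cong I(\Gamma,U)$ for some $U\subseteq V_\Gamma$.
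\end{lemma}

\begin{proof}
Neighbors and distances refer to $H$. A \emph{parent} of $v$ is a neighbor with $\lambda$ equal to $\lambda(v)-1$, and a \emph{child} is a neighbor with $\mu$ equal to $\mu(v)-1$. Every vertex other than $a$ and $b$ has a parent and a child. The girth bound gives the following facts.
\begin{itemize}
\item[(G1)] A vertex with $\lambda\le h$ has at most one parent. A vertex with $\mu\le h$ has at most one child.
\item[(G2)] No edge joins two vertices with the same value $\lambda\le h-1$, or with the same value $\mu\le h-1$.
\end{itemize}
A child of $v\in X_s$, where $s\le r-1$, lies in $X_{s+1}$ or in $P_s$. A parent, where $s\ge2$, lies in $X_{s-1}$ or in $P_{s-1}$. As $r-h\le h-1$, (G2) yields:
\begin{itemize}
\item[(G3)] If $s\le h-1$, all children of $X_s$ lie in $X_{s+1}$. If $s\ge h+1$, all parents of $X_s$ lie in $X_{s-1}$.
\end{itemize}

\emph{Step 1: the strands.} Every $x\in X_h$ has $\lambda(x)=h$ and $\mu(x)\le h$. By (G1), it has a unique shortest path to $a$ and a unique shortest path to $b$. Together they form a walk
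\[
a=\sigma(0),\ \sigma(1),\ \dots,\ \sigma(h)=x,\ \dots,\ \sigma(r+1)=b,
\]
which we call a \emph{strand}. There are $n\Delta$ strands.

Let $v\in X_s$ with $2\le s\le r-1$. By (G3), following children (if $s<h$) or parents (if $s>h$) leads from $v$ through consecutive sets $X_i$ to a vertex of $X_h$. The strand $\sigma$ of that vertex has $\sigma(s)=v$. Since $|X_s|=n\Delta$, it follows that $\sigma\mapsto\sigma(s)$ is a bijection from the strands onto $X_s$.

Let $w$ be a neighbor of $\sigma(s)$, where $2\le s\le r-1$. Suppose $w$ is a parent. If $s\le h$, then $w=\sigma(s-1)$ by (G1). If $s>h$, then $w=\tau(s-1)$ for some strand $\tau$ by (G3). As $w$ has only one child, $\tau(s)=\sigma(s)$, and so $\tau=\sigma$. In the same way, if $w$ is a child, then $w=\sigma(s+1)$: use (G1) for $s\ge h$, and (G3) with the uniqueness of the parent of $w$ for $s<h$. If $w$ is neither a parent nor a child, then $\lambda(w)\ge s$ and $\mu(w)\ge r+1-s$, so $w\in X_s$. By (G2), this requires $s=h$ and $r=2h-1$. Step 2 will exclude this last possibility.

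\emph{Step 2: the vertices of $\Gamma$.} Define darts $\varphi(\sigma)$ and $\psi(\sigma)$ by $\sigma(2)=\varphi(\sigma)_2$ and $\sigma(r-1)=\psi(\sigma)_{r-1}$. Both maps are bijections from strands to darts, and since $H^r=G$,
\begin{equation}\label{eq:meet}
d_H\bigl(\sigma(2),\tau(r-1)\bigr)\le r\quad\Longleftrightarrow\quad\varphi(\sigma)\text{ meets }\psi(\tau).
\end{equation}
The set $L=X_1\cup P_1$ of neighbors of $a$ has $n$ elements. For $y\in L$, let $S_y$ be the set of strands with $\sigma(1)=y$. By \eqref{eq:meet}, every dart of $\varphi(S_y)$ meets every dart of $\psi(S_y)$. Lemma~\ref{lem:darts} gives $|S_y|\le\Delta$. As there are $n\Delta$ strands, equality holds for every $y$, and $\varphi(S_y)=\psi(S_y)$ is the set of darts at one vertex of $\Gamma$. This identifies $L$ with $V_\Gamma$, in such a way that $\varphi(\sigma)$ and $\psi(\sigma)$ are darts at $\sigma(1)$.

We deduce that, for every $y\in L$ and every strand $\tau$,
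\begin{equation}\label{eq:star}
d_H\bigl(y,\tau(r-1)\bigr)\le r-1\quad\Longrightarrow\quad y=\tau(1).
\end{equation}
Indeed, by \eqref{eq:meet} all $\Delta$ darts at $y$ then meet $\psi(\tau)$, so $\psi(\tau)$ is at $y$.

Suppose that $\sigma(h)\tau(h)$ is an edge. Then $d_H(\sigma(1),\tau(r-1))\le(h-1)+1+(r-1-h)=r-1$, so $\sigma(1)=\tau(1)$ by \eqref{eq:star}. This closes a cycle of length $2h-1$, a contradiction. Hence, for $2\le s\le r-1$, the only neighbors of $\sigma(s)$ are $\sigma(s-1)$ and $\sigma(s+1)$.

\emph{Step 3: the edges of $\Gamma$.} Let $e=vw$ be an edge of $\Gamma$. Take the strands with $\varphi(\sigma)=(v,e)$ and $\psi(\tau)=(w,e)$, so that $\sigma(1)=v$ and $\tau(1)=w$. By \eqref{eq:meet}, some path of length at most $r$ joins $\sigma(2)$ to $\tau(r-1)$. It leaves $\sigma$ at $v$ or $\sigma(r)$, and enters $\tau$ at $w$ or $\tau(r)$. Since $H$ has no triangle, distinct neighbors of $a$ are at distance two, and so are distinct neighbors of $b$.
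\begin{itemize}
\item If the path uses $v$ and $w$, its length is at least $1+2+(r-2)>r$, which is impossible.
\item If it uses $v$ and $\tau(r)$, then $d_H(v,\tau(r-1))\le r-1$, contradicting \eqref{eq:star}.
\item If it uses $\sigma(r)$ and $w$, then $d_H(\sigma(r),w)\le r-2(r-2)\le r-2$. So $d_H(w,\sigma(r-1))\le r-1$, contradicting \eqref{eq:star}.
\end{itemize}
So it uses $\sigma(r)$ and $\tau(r)$. These are then at distance at most one, and hence equal. Call this vertex $c_e$. It lies in $X_r\cup P_{r-1}$.

If $c_e\in P_{r-1}$, then $\lambda(c_e)=r-1$, so some $y\in L$ is at distance $r-2$ from $c_e$. Applying \eqref{eq:star} to $\sigma$ and to $\tau$ gives $v=y=w$, a contradiction. Thus $c_e\in X_r$.

If a strand $\pi$ has $\pi(r)=c_e$, then $\psi(\pi)$ meets $(v,e)$ by \eqref{eq:meet}, so $\pi(1)\in e$. Therefore
\begin{equation}\label{eq:ends}
\{\pi(1):\pi(r)=c_e\}=\{v,w\}.
\end{equation}
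In particular $e\mapsto c_e$ is injective. As $|X_r|=m$, it is a bijection from $E_\Gamma$ onto $X_r$.

\emph{Step 4: the set $U$.} Let $U=X_1$, viewed as a subset of $L=V_\Gamma$. A neighbor of $u\in U$ has $\lambda\le2$ and $\mu\ge r-1$, and it is not in $L$. So it is $a$ or a vertex $\pi(2)$ with $\pi(1)=u$. A path from $u$ to $c_e$ through $a$ has length at least $r+1$. So has a path that starts along a strand $\pi$ with $\pi(r)\ne c_e$. By \eqref{eq:ends}, $d_H(u,c_e)\le r$ if and only if $u\in e$. Since $H^r=G$, this says that $B\cong I(\Gamma,U)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\ge3$.
\begin{itemize}
\item[(i)] $\Root(r,g)$ is NP-complete for every $g$ with $3\le g\le2r-1$.
\item[(ii)] Graph isomorphism reduces in polynomial time to $\Root(r,2r)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The problem is clearly in NP. The range $g\le2h$ is the hardness theorem of \cite{AA} stated in the introduction, so let $2h+1\le g\le2r-1$. It is NP-complete to decide whether a cubic graph $\Gamma$ has a stable set of size $k$ \cite[Problem GT20]{GJ}. We may assume $1\le k\le m/3$. Let $B$ consist of $k$ disjoint stars $K_{1,3}$ with their centers in $X_1$, together with $m-3k$ isolated vertices in $X_r$. Then $I(\Gamma,U)\cong B$ if and only if $U$ is a stable set of size $k$. By Lemmas~\ref{lem:tail}, \ref{lem:complete} and~\ref{lem:sound}, such a set exists if and only if $G(\Gamma,B)^+$ has an $r$-th root of girth at least $g$.

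(ii) Graph isomorphism reduces to isomorphism of regular graphs \cite{Booth}. Let $\Gamma$ and $\Gamma'$ be $\Delta$-regular graphs on $n$ vertices; the case $\Delta\le2$ is trivial. Take $B=I(\Gamma',V_{\Gamma'})$, so that $k=n$. By the same three lemmas, $G(\Gamma,B)^+$ has an $r$-th root of girth at least $2r$ if and only if $B\cong I(\Gamma,V_\Gamma)$, that is, if and only if $\Gamma\cong\Gamma'$.
\end{proof}

Both statements remain true if the girth must be exactly $g$. To see this, add to the instance a component $K_g$, which is the $r$-th power of $C_g$.

\section{Powers of graphs with girth at least $2r+1$ or $2r+2$}\label{sec:planes}

The proof of Theorem~\ref{thm:main}(ii) uses the fact that different parts of a power can describe the root independently. At girth $2r+2$ this still happens for subdivided projective planes. Miller \cite{Miller} showed that isomorphism of projective planes can be tested in time $n^{O(\log\log n)}$. To our knowledge no polynomial algorithm is known.

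\begin{theorem}\label{thm:planes}
Let $r=3\ell-1$ with $\ell\ge3$, and let $g\in\{2r+1,2r+2\}$. If $\Root(r,g)$ is polynomial, then isomorphism of finite projective planes can be tested in polynomial time.
\end{theorem}

\begin{proof}
Let $\Pi$ be a projective plane of order $q$; we may assume $q\ge3$. A \emph{flag} is a pair $(p,L)$ of a point and a line with $p\in L$. Flags $(p,L)$ and $(p',L')$ are \emph{opposite} if $p\notin L'$ and $p'\notin L$.

Form $S(\Pi)$ from the incidence graph by replacing the edge of each flag $f=(p,L)$ with a path $p\,f_1\dots f_{\ell-1}\,L$. Give the points \emph{type} $0$, the vertices $f_t$ type $t$, and the lines type $\ell$. The graph $S(\Pi)$ has girth $6\ell=2r+2$. Two points are at distance at most $2\ell$, and so are two lines. It follows that the diameter is $3\ell=r+1$, and that the pairs at distance $r+1$ are the non-incident point--line pairs and the pairs $f_t,f'_{\ell-t}$ with $f,f'$ opposite.

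Fix a base flag $(a,b)$, and let $\lambda,\mu$ be the distances from $a,b$ in $S(\Pi)$. We use three facts.
\begin{itemize}
\item[(P1)] The type $t$ of a vertex is the distance from $\lambda$ to the nearest multiple of $2\ell$, and $\ell-t$ is the corresponding distance for $\mu$.
\item[(P2)] We have $\lambda\le2\ell+t$ and $\mu\le3\ell-t$. Hence $\min\{\lambda,\mu\}\le\lfloor5\ell/2\rfloor\le r-1$.
\item[(P3)] For $1\le s\le r$, exactly $(q+1)q^{\lceil s/\ell\rceil-1}$ vertices have $\lambda=s$, and equally many have $\mu=s$.
\end{itemize}

Now let $\Pi_1$ and $\Pi_2$ be planes of order $q$, each with a base flag. The vertices of $G$ are the points and lines of $\Pi_1$, and the vertices of types $1,\dots,\ell-1$ of $S(\Pi_2)$. Each keeps its own type and its own values of $\lambda$ and $\mu$, and $(a,b)$ is the base flag of $\Pi_1$. Two vertices are adjacent in $G$ unless they come from the same graph $S(\Pi_i)$ and are at distance $r+1$ there. Then $\lambda,\mu$ are coordinates. If some isomorphism from $\Pi_1$ to $\Pi_2$ matches the base flags, then $S(\Pi_1)$ gives a root of $G$ of girth $2r+2$ that respects the coordinates.

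Conversely, let $H$ be a root of girth at least $2r+1$ that respects the coordinates. We show that $\Pi_1\cong\Pi_2$. This proves the theorem, since we can fix the base flag of $\Pi_1$, try all base flags of $\Pi_2$, and apply Lemma~\ref{lem:tail}.

By the girth bound, a vertex with $1\le\lambda\le r$ has exactly one neighbor closer to $a$, and no edge joins two vertices with the same value $\lambda\le r-1$. The same holds for $\mu$. By (P1) and (P2), the types of adjacent vertices of $H$ therefore differ by exactly one.

The graph $H$ has no vertex of degree one. Indeed, if $w$ is the only neighbor of $v$, then $N_G[v]\subseteq N_G[w]$. But $w$ has a non-neighbor in $G$, and this vertex is adjacent to $v$ in $G$, because the non-neighbors of a vertex of type $t$ all have type $\ell-t$.

Let $v$ have type $t$ with $0<t<\ell$. By (P2) we may assume that $s=\lambda(v)\le r-1$, the argument for $\mu$ being the same. Every vertex with $\lambda=s$ has at least one neighbor with $\lambda=s+1$, and every vertex with $\lambda=s+1$ has exactly one neighbor with $\lambda=s$. By (P3) these two sets have the same size, since $\ell$ does not divide $s$. So $v$ has exactly two neighbors, of types $t-1$ and $t+1$.

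Thus $H$ consists of internally disjoint paths of length $\ell$ from points to lines. A point and a line are at distance at most $r$ exactly when one of these paths joins them, and by the girth bound the path is unique. Since $H^r=G$, the graph $H$ is a copy of $S(\Pi_1)$.

The vertices of types $1$ and $\ell-1$ in this copy are named by flags of $\Pi_2$. This gives bijections $\varphi,\psi$ from the flags of $\Pi_1$ to those of $\Pi_2$, such that $f$ is opposite to $f'$ if and only if $\varphi(f)$ is opposite to $\psi(f')$. In either plane, write $a$ for the base point and $ap$ for the line through $a$ and $p$. Both maps preserve $\lambda$, so they preserve the following three classes of flags $(p,L)$: those with $p=a$, those with $p\ne a$ and $L=ap$, and those with $a\notin L$. The action of $\psi$ on the second class, together with $a\mapsto a$, defines a bijection $\theta$ between the points of the two planes.

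For a flag $f=(p,L)$ with $p\ne a$, let $T_f$ be the set of points $p'\ne a$ such that $(p',ap')$ is not opposite to $f$. Then
\[
T_f=(L\cup ap)\setminus\{a\}\qquad\text{and}\qquad\theta(T_f)=T_{\varphi(f)}.
\]
Taking $L=ap$ shows that $\theta$ maps lines through $a$ to lines through $a$. If $a\notin L$, then $ap$ is the only line through $a$ contained in $T_f\cup\{a\}$, and removing it leaves $L\setminus\{p\}$. So $\theta$ maps $L\setminus\{p\}$ into a line, for every $p\in L$. As $q\ge3$, any three points of $L$ lie in such a set. Hence $\theta$ maps lines to lines, and $\Pi_1\cong\Pi_2$.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:planes} with the algorithm of \cite{AA} gives a conditional dichotomy.

\begin{corollary}
Let $r\ge8$ with $r\equiv2\pmod3$. Unless isomorphism of finite projective planes can be tested in polynomial time, $\Root(r,g)$ is polynomial if and only if $g\ge2r+3$.
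\end{corollary}

For $r\ge3$, the only case of the conjecture in \cite{FLLT} left open by \cite{AA} is $\Root(3,8)$. It contains a similar problem. A \emph{generalized quadrangle} is a geometry of points and lines whose incidence graph has diameter $4$ and girth $8$. It has \emph{order} $(s,t)$, where $s,t\ge1$, if every line has $s+1$ points and every point lies on $t+1$ lines.

\begin{proposition}
If $\Root(3,8)$ is polynomial, then isomorphism of finite generalized quadrangles of order $(s,t)$, with $s$ and $t$ part of the input, can be tested in polynomial time.
\end{proposition}

\begin{proof}
Let $Q_1,Q_2$ have the same order, and give each a base flag. Let $G$ consist of the points of $Q_1$ and the lines of $Q_2$. All pairs are adjacent except non-collinear points and disjoint lines. Let $a$ be the base point of $Q_1$ and $b$ the base line of $Q_2$. Let $\lambda(v)$ and $\mu(v)$ be the distances of $v$ from the base point and the base line in its own incidence graph. If an isomorphism matches the base flags, the incidence graph is a cube root of $G$ of girth $8$ that respects these coordinates.

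Conversely, let $H$ be a cube root of girth at least $8$ that respects them. Lines have $\lambda\in\{1,3\}$ and points have $\mu\in\{1,3\}$. By the girth bound, no edge of $H$ joins two lines or two points. So two points are collinear in $Q_1$ exactly when they have a common neighbor in $H$. The $H$-neighborhood of a line of $Q_2$ consists of pairwise collinear points, and so lies in a line of $Q_1$. Every line of $Q_1$ contains such a neighborhood with at least two points. Since $Q_1$ and $Q_2$ have equally many lines, it contains exactly one, which must be the whole line. Thus $H$ is the incidence graph of $Q_1$. Dually it is the incidence graph of $Q_2$, so $Q_1\cong Q_2$. Now try all base flags of $Q_2$ and apply Lemma~\ref{lem:tail}.
\end{proof}

\section{Conclusion and open problems}

For square roots the classification by odd girth is now complete, with polynomial time starting at odd girth seven. For $r\ge3$, the problem $\Root(r,g)$ is NP-complete for $g\le2r-1$, and by \cite{AA} it is polynomial for $g\ge2r+3$.

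For $g\in\{2r,2r+1,2r+2\}$ we have only reductions from isomorphism problems, and for the last two values only for certain $r$. Our NP-hardness reduction does not reach these values, because each shortcut to $b$ closes a cycle of length $2r-1$ with another thread at the same vertex. Two questions remain.
\begin{enumerate}
\item Is $\Root(r,2r)$ NP-complete for every $r\ge3$? Is $\Root(r,2r+1)$, as conjectured in \cite{FK}?
\item Does $\Root(r,2r+2)$ reduce to graph isomorphism, and for which $r\ge3$ is it polynomial?
\end{enumerate}

\end{document}
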